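\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tG}{\widetilde{G}}

\title{A short proof of Marion's conjecture on triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Litterick and Martin proved Marion's conjecture on quotients of Lie type of triangle groups, and extended it to reductive groups and to any number of generators. We give a simpler proof of their theorem. A calculation with roots in a Borel subgroup replaces the modular representation theory and cohomology, and all reductive groups are treated at once.
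\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected reductive group over an algebraically closed field of characteristic $p>0$. For $a\in\N$ put $G_{[a]}=\{g\in G\mid g^a=1\}$, and write $j_a$ for the maximum dimension of a conjugacy class contained in $G_{[a]}$. We study finite quotients of the groups
\[ T(a_1,\ldots,a_n)=\langle x_1,\ldots,x_n\mid x_1^{a_1}=\cdots=x_n^{a_n}=x_1\cdots x_n=1\rangle, \]
which for $n=3$ are the triangle groups. The following was conjectured by Marion \cite{Marion} and proved by Litterick and Martin \cite{LM}.

\begin{thm}\label{thm:marion}
Let $G$ be simple and defined over $\F_q$. If $j_a+j_b+j_c=2\dim G$, then $T(a,b,c)$ maps onto $G(q^r)$ for at most finitely many $r\in\N$.
\end{thm}

An endomorphism $F$ of $G$ is a \emph{Steinberg endomorphism} if one of its powers is the Frobenius map for a structure on $G$ over a finite field. Denote by $\mathcal{S}_G$ the set of isomorphism types of the finite fixed-point groups $G^F$ of all such maps. Theorem~\ref{thm:marion} is a special case of the next result, which is \cite[Theorem~1.2]{LM} with an inequality allowed in the hypothesis. Our purpose is to give a short proof of it.

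\begin{thm}\label{thm:main}
If $j_{a_1}+\cdots+j_{a_n}\le 2(\dim G-\dim Z(G))$, then $T(a_1,\ldots,a_n)$ maps onto at most finitely many members of $\mathcal{S}_G$.
\end{thm}

\begin{rem}
Larsen, Lubotzky and Marion \cite[Theorem~1.7]{LLM} obtained Theorem~\ref{thm:marion}, when $p$ divides neither $abc$ nor the determinant of the Cartan matrix, by counting open orbits in a representation variety. Jambor, Litterick and Marion \cite{JLM} settled the case of finite simple groups using the classification of rigid triples. From \cite{LLM} and \cite{LM} we keep the count of orbits. From \cite{LM} we also keep the use of the simply connected cover and the differential of the product map, a calculation which goes back to Weil \cite{Weil}.

The main simplification is in the treatment of the finite groups. In \cite{LM} the problem is transferred first to a semisimple group and then to a simply connected one, and $G^F$ is analysed on each simple factor. The absence of coinvariants on the Lie algebra is deduced from Hogeweij's tables \cite{Hog}, Steinberg's restriction theorem, a comparison theorem for cohomology \cite{CPSK} and a result of Liebeck and Seitz \cite{LS}. Finiteness of the centraliser comes from quasisimplicity and $G$-irreducibility. Here both properties are read off directly from a finite torus and one unipotent element (Lemma~\ref{lem:finite}), and none of these reductions or results is needed. Our dimension count also treats all tuples of conjugacy classes together.
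\end{rem}

\begin{rem}
We define $j_a$ by elements of order \emph{dividing} $a$, as in the statements of the conjecture in \cite{LLM,JLM}. The wording in \cite{LM} is ``of order'', but the image of $x_i$ in a quotient need only have order dividing $a_i$, and the proof there uses $j_a$ in the present sense.
\end{rem}

\section{Representation varieties}

Write $Z=Z(G)$ and $d=\dim G-\dim Z$. Let $\pi\colon\tG\to[G,G]$ be the simply connected cover of the derived group. Then $\ker\pi$ is finite, $\dim\tG=d$ and $G=\pi(\tG)Z$. We put
\[ \g=\Lie(\tG). \]
The adjoint representation of $\tG$ factors through the common adjoint group of $\tG$ and $G$. Hence $\g$ is a rational $G$-module, on which $\pi(y)z$ acts as $\Ad(y)$ for $y\in\tG$ and $z\in Z$.

The representation variety $\Hom(T(a_1,\ldots,a_n),G)$ is the set of tuples with product $1$ in $G_{[a_1]}\times\cdots\times G_{[a_n]}$. We apply to it the following variant of \cite[Theorem~2.1]{LM}.

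\begin{thm}\label{thm:count}
Let $X_1,\ldots,X_n$ be locally closed subsets of $G$, stable under conjugation, with $\sum_i\dim X_i\le 2d$. Up to simultaneous conjugation by $G$, there are only finitely many $(c_1,\ldots,c_n)\in X_1\times\cdots\times X_n$ such that $c_1\cdots c_n=1$ and the group $H=\langle c_1,\ldots,c_n\rangle$ has the following two properties.
\begin{enumerate}
\item[(a)] $H$ fixes no nonzero linear form on $\g$.
\item[(b)] $C_G(H)^\circ\le Z$.
\end{enumerate}
\end{thm}

This is proved in Section~\ref{sec:tangent}. To deduce Theorem~\ref{thm:main} from it, we must check (a) and (b) for $H=G^F$.

Let $F$ be a Steinberg endomorphism of $G$. Choose an $F$-stable Borel subgroup, with unipotent radical $U$, and an $F$-stable maximal torus $S$ in it. Let $W$ be the Weyl group and $\Lambda$ the character group of $S$, and put $F^*\chi=\chi\circ F$ for $\chi\in\Lambda$. We use four textbook facts, valid for Suzuki and Ree groups as well.
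\begin{enumerate}
\item[(F1)] $F^*$ sends each root to a root multiplied by a power of $p$. On $\Lambda\otimes\R$ we have $F^*=q_F\phi$, where $q_F>1$ is real and $\phi$ has finite order and normalises $W$ (\cite[\S22.1]{MT}, \cite[\S1.4]{GM}).
\item[(F2)] A character of $S$ is trivial on $S^F$ if and only if it lies in $(F^*-1)\Lambda$ (\cite[\S3.2]{Carter}).
\item[(F3)] $|G^F|=q_F^{\dim U}\,|\det(F^*-1)|\sum_{w\in W^F}q_F^{\ell(w)}$, where $\ell$ is the length function (\cite[\S2.9]{Carter}, \cite[\S1.6]{GM}).
\item[(F4)] $U^F$ contains a regular unipotent element, that is, an element whose component in every simple root subgroup is nontrivial (\cite[\S5.1]{Carter}).
\end{enumerate}
The last fact is an instance of the Lang--Steinberg theorem. Indeed, if $U_2$ is the product of the non-simple positive root subgroups, then the regular elements of $U$ form one $F$-stable orbit of the connected group $U_2\rtimes S$, acting by $(v,s)\cdot u=vsus^{-1}$.

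Results like the next lemma are classical; see \cite{Veld} and \cite[\S3.6]{Carter}. We give a proof that applies uniformly to all $G$ and $F$.

\begin{lem}\label{lem:torus}
If $q_F>3$, then no root is trivial on $S^F$.
\end{lem}

\begin{proof}
Give $\Lambda\otimes\R$ a Euclidean norm invariant under the finite group $\langle W,\phi\rangle$. Suppose that the set $\Psi$ of roots trivial on $S^F$ is nonempty, and let $\alpha$ be a shortest member. By (F2) we have $\alpha=F^*\chi-\chi$ with $0\ne\chi\in\Lambda$.

Let $\beta\in\Psi$ and write $F^*\beta=p^e\gamma$ with $\gamma$ a root. For $s\in S^F$ we have $\gamma(s)^{p^e}=\beta(s)=1$, so $\gamma\in\Psi$. Thus the real span of $\Psi$ is stable under $F^*-1$. This map is invertible on $\Lambda\otimes\R$ because $q_F>1$, so $\chi$ lies in that span. Hence some $\beta\in\Psi$ is not orthogonal to $\chi$. If $s_\beta$ is the corresponding reflection, then $\chi-s_\beta\chi$ is a nonzero integer multiple of $\beta$, and so
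\[ (q_F-1)\|\chi\|\le\|F^*\chi-\chi\|=\|\alpha\|\le\|\beta\|\le\|\chi-s_\beta\chi\|\le2\|\chi\|. \]
This gives $q_F\le3$.
\end{proof}

\begin{lem}\label{lem:finite}
If $q_F>3$, then $G^F$ has properties \textup{(a)} and \textup{(b)}.
\end{lem}

\begin{proof}
Let $u\in U^F$ be as in (F4).

(a) Since $\tG$ is simply connected, the simple coroots are a basis of its cocharacter lattice. So $\g$ has a basis consisting of root vectors $e_\beta$, one for each root $\beta$, and the vectors $h_\alpha=\mathrm{d}\alpha^\vee(1)$ with $\alpha$ simple. Let $\lambda$ be a linear form fixed by $G^F$. For $s\in S^F$ we have $\lambda(e_\beta)=\lambda(s\cdot e_\beta)=\beta(s)\lambda(e_\beta)$. By Lemma~\ref{lem:torus}, $\lambda$ vanishes on every $e_\beta$.

Now let $\alpha$ be simple. Write $u=v\,u_\alpha(t)$, where $u_\alpha$ parametrises the root subgroup of $\alpha$, the scalar $t$ is nonzero, and $v$ lies in the unipotent radical of the standard parabolic subgroup attached to $\{\alpha\}$. With the usual normalisation of $e_{\pm\alpha}$, matrix multiplication in $\mathrm{SL}_2$ gives
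\[ u_\alpha(t)\cdot e_{-\alpha}=e_{-\alpha}+th_\alpha-t^2e_\alpha. \]
This vector lies in $\Lie(P)$, where $P$ is the corresponding parabolic subgroup of $\tG$, and $v$ acts trivially on $\Lie(P)/\Lie(R_u(P))$. Hence $u\cdot e_{-\alpha}$ is $th_\alpha$ plus a combination of root vectors. Therefore
\[ 0=\lambda(e_{-\alpha})=\lambda(u\cdot e_{-\alpha})=t\lambda(h_\alpha). \]
So $\lambda$ vanishes on the whole basis.

(b) By Lemma~\ref{lem:torus}, the fixed space of $S^F$ on $\Lie(G)$ is $\Lie(S)$, so $C_G(S^F)^\circ=S$. Thus $C_G(G^F)^\circ\le C_S(u)$. Every simple root is trivial on $C_S(u)$, by the choice of $u$, and so $C_S(u)\le Z$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:marion}]
Each $G_{[a]}$ is a finite union of conjugacy classes \cite{Gur}, so $\dim G_{[a]}=j_a$. We may therefore take $X_i=G_{[a_i]}$ in Theorem~\ref{thm:count}. By Lemma~\ref{lem:finite}, the homomorphisms $T(a_1,\ldots,a_n)\to G$ whose image is some $G^F$ with $q_F>3$ fall into finitely many conjugacy classes. Their images thus have finitely many isomorphism types. The groups $G^F$ with $q_F\le3$ have bounded order, by (F1) and (F3). This proves Theorem~\ref{thm:main}. Theorem~\ref{thm:marion} follows, since a simple group has finite centre and $|G(q^r)|\to\infty$ as $r\to\infty$.
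\end{proof}

\begin{rem}
The finiteness of the number of classes in $G_{[a]}$ rests on Lusztig's theorem on unipotent classes \cite{Lus}. It is also needed in \cite{LM}, to pass from one tuple of classes to all of them. Here it serves only to identify $j_a$ with $\dim G_{[a]}$. If the latter is taken as the definition, as in \cite{LLM,JLM}, then our proof does not use it.
\end{rem}

\begin{rem}
In \cite{JLM} the conjecture is phrased for the derived groups $[G^F,G^F]$ with $G$ simple, and the same proof covers these. Lift $F$ to $\tG$ \cite[Proposition~22.7]{MT}. If $q_F>3$, then $\tG^F$ is perfect \cite[Theorem~24.17]{MT}, so $\pi(\tG^F)\le[G^F,G^F]$. As $\ker\pi$ is finite, Lemma~\ref{lem:finite} for $\tG$ gives (a) and (b) for $\pi(\tG^F)$, and hence for every subgroup of $G$ containing it.
\end{rem}

\section{Tangent spaces and a dimension count}\label{sec:tangent}

It remains to establish Theorem~\ref{thm:count}. For $c=(c_1,\ldots,c_n)\in G^n$, define a linear map
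\[ \delta_c\colon\g^n\to\g,\qquad \delta_c(A_1,\ldots,A_n)=\sum_{i=1}^n c_1\cdots c_{i-1}\cdot(A_i-c_i\cdot A_i). \]
As in \cite[\S3]{LM}, it will arise as the differential of a product of conjugates.

\begin{lem}\label{lem:onto}
The map $\delta_c$ is surjective if and only if $\langle c_1,\ldots,c_n\rangle$ has property \textup{(a)}.
\end{lem}

\begin{proof}
A linear form fixed by every $c_i$ vanishes on the image of $\delta_c$. Conversely, let $\lambda$ vanish on this image. If $c_1,\ldots,c_{i-1}$ fix $\lambda$, then the $i$th summand gives $\lambda(A-c_i\cdot A)=0$ for all $A\in\g$, so $c_i$ fixes $\lambda$ too. By induction, every $c_i$ fixes $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $X=X_1\times\cdots\times X_n$ and
\[ R=\{c\in X\mid c_1\cdots c_n=1\text{ and }\delta_c\text{ is surjective}\}. \]
This set is locally closed in $X$ and stable under simultaneous conjugation. By Lemma~\ref{lem:onto} it contains all the tuples in question. We may assume that it is nonempty, and we show that $\dim R\le d$.

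Let $\tG^n$ act on $X$ by conjugating the entries independently: $(g*x)_i=\pi(g_i)x_i\pi(g_i)^{-1}$. Fix $x\in X$ and consider
\[ Y_x=\{g\in\tG^n\mid g*x\in R\}. \]
Write $x_i=\pi(y_i)z_i$ with $y_i\in\tG$ and $z_i\in Z$, and define
\[ f\colon\tG^n\to\tG,\qquad f(g)=(g_1y_1g_1^{-1})\cdots(g_ny_ng_n^{-1}). \]
For $g\in Y_x$ we have $\pi(f(g))=(z_1\cdots z_n)^{-1}$. As $\ker\pi$ is finite, $Y_x$ lies in finitely many fibres of $f$.

Identify all tangent spaces of $\tG$ with $\g$ by right translation. Let $g\in Y_x$ and $c=g*x$, so that $c_i$ acts on $\g$ as $\Ad(g_iy_ig_i^{-1})$. The $i$th factor of $f$ has differential $A_i\mapsto A_i-c_i\cdot A_i$ at $g_i$, and the product rule gives $\mathrm{d}f_g=\delta_c$. This is surjective, so the fibre of $f$ through $g$ has dimension at most $\dim\ker\delta_c=(n-1)d$ at $g$. Hence $\dim Y_x\le(n-1)d$.

The fibre over $x$ of the morphism
\[ \tG^n\times R\to X,\qquad (g,c)\mapsto g^{-1}*c, \]
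is isomorphic to $Y_x$. Since $x$ was arbitrary, we obtain $nd+\dim R\le\dim X+(n-1)d$. Thus $\dim R\le\dim X-d\le d$.

Finally, suppose that the entries of $c\in R$ generate a group with property (b). The $G$-orbit of $c$ is then irreducible of dimension $d$, so its closure in $R$ is an irreducible component of $R$. An orbit is open in its closure, so different orbits give different components. The number of such orbits is therefore at most the number of irreducible components of $R$, which is finite.
\end{proof}

\end{document}
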